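# Self-propelled dark solitons with a universal speed and stable vortices in a resonantly driven polariton gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interface between two parity-broken domains of a spinor polariton gas is proved to be capable of exactly uniform motion at a nonzero decay rate. The running interface is a bound pair of gray solitons. When the decay rate is small, its speed tends to 0.404 of the speed of sound throughout an explicit range of pump intensities, detunings, and spin coupling rates. In a channel, the same plane-wave pump is proved to sustain a steady quantized vortex. Both states are nonlinearly stable, and their small perturbations die out exponentially.

---

A freely evolving Bose condensate supports quantized vortices and dark solitons of any subsonic speed. Resonantly excited polaritons differ from it in two respects. The pump fixes their phase [1], and the decay erases their momentum, so that a structure can move uniformly only if its total momentum is zero [2]. Gavrilov nevertheless found in simulations that a plane wave creates running dark solitons and vortices when the two spin components are linearly coupled [3]. They appear between two uniform states $\Omega_\pm$ with broken spin parity. The uniform states were later obtained exactly [4,5], but the defects are still known only numerically. The latest study [5] computes moving walls in the limit of vanishing decay rate. It reports that at larger rates the traveling-wave equations are no longer satisfied and the running walls oscillate irregularly. In the related scalar equation with parametric driving, none of the moving walls computed in Ref. [2] survives weak damping. It has thus remained open whether the lossy system has exact running walls, and what would select their speed.

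Here we prove that a stable running wall exists, find its limiting speed in closed form, and prove the existence of a stable vortex. The wall consists of two distant gray solitons whose momenta, counted with their phase tails, cancel at one speed only. The idea that a damped complex can travel with zero momentum is due to Zemlyanaya and Barashenkov, who found such complexes of bright solitons numerically [6]. The alternation of narrow cores and slow pendulum arcs is the geometry of the multi-bump orbits of Kaper and Kovačič [7]. The motion differs from that caused by an Ising–Bloch transition [8,9], in which the speed varies with a control parameter. The vortex descends from the solitonic vortex of a lossless condensate [10,11].

We take the model of Refs. [3,5] with a parabolic dispersion law. In the frame rotating at the pump frequency,

$$i\hbar\,\partial_t\psi_\pm=\Big(-\frac{\hbar^2\nabla^2}{2m}-D-i\gamma+V|\psi_\pm|^2\Big)\psi_\pm+\frac g2\psi_\mp+f. \tag{1}$$

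Here $D$ is the pump detuning, $\gamma$ is the decay rate, $f,V,g>0$, and $\mu=D+g/2>0$. The healing length is $l=\hbar/\sqrt{2m\mu}$, and the speed of sound is $c_s=\sqrt{\mu/m}$. For small $\gamma$ the $\Omega$ states appear at $Vf_1^2=2\gamma g(D+g)$ [4]. We put $\Gamma=f_1^2/f^2$ and let $\gamma$ be small at fixed $D$, $g$, and $\Gamma$. Let $d=0.7391\ldots$ be the root of $d=\cos d$, and define

$$\beta=\cos\Big(\frac\pi4+\frac d2\Big)=0.40397\ldots,\qquad g_*=\sqrt{1-\beta^2+\beta^4}-\frac{1+\beta^2}{2}=0.3476\ldots \tag{2}$$

A solution is called *stable* if, for every $\gamma'<\gamma$, any sufficiently small perturbation in the Sobolev space $H^2$ relaxes as $e^{-\gamma't/\hbar}$ and leaves only a shift along $x$. The results are as follows.

> **(A)** Let $g>g_*\mu$ and $0<\Gamma<\sin d=0.6736\ldots$. For all sufficiently small $\gamma>0$, the one-dimensional Eq. (1) has a stable solution $\psi_\pm(x+ct)$ that joins the two $\Omega$ states. It has two gray-soliton cores, and $c/c_s\to\beta$ as $\gamma\to0$.
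>
> **(B)** Let $g>\mu/2$ and $0<\Gamma<1$. Fix a channel along $x$, with Neumann conditions on its sides, whose width exceeds $\sqrt2\pi l$ by a sufficiently small amount. For all sufficiently small $\gamma>0$, Eq. (1) has a stable stationary solution that joins the two $\Omega$ states and contains one vortex. The phase difference of the two linear polarizations makes one turn around it, and $\psi_+$ and $\psi_-$ each have one zero, on opposite sides of its center. Under the same conditions on $g$, $\Gamma$, and $\gamma$, a wire has a stable wall at rest.

From now on $\hbar=2m=V=\mu=1$, so that $c_s=\sqrt2$. Put $\psi_\pm=-i(u\pm v)$. Then $u$ and $v$ are proportional to the components polarized along and across the pump. With $\Psi=(u,v)$ and $n=|u|^2+|v|^2$, Eq. (1) in the moving frame reads

$$i\partial_t\Psi=E(\Psi)\equiv-\nabla^2\Psi-ic\Psi'+\frac{\partial Q}{\partial\Psi^*}-i\gamma\Psi, \tag{3}$$

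where $Q=\frac12(n-1)^2+2[\mathrm{Re}(u^*v)]^2+g|u|^2+2f\,\mathrm{Im}\,u$ and a prime denotes $\partial_x$. Writing $v=\rho e^{i\theta}$, $u=we^{i\theta}$, and $w=w_1+iw_2$, we get

$$Q=\tfrac12(n-1)^2+2(\rho^2-1)w_1^2+(g+2)(w_1-W_1)^2+g(w_2-W_2)^2+\varepsilon^2\sin^2\theta-\frac{f^2}g, \tag{4}$$

$$W(\theta)=W_1+iW_2=-\frac{f\sin\theta}{g+2}-i\,\frac{f\cos\theta}{g},\qquad \varepsilon^2=\frac{2f^2}{g(g+2)},\qquad \gamma=\frac{\Gamma\varepsilon^2}2. \tag{5}$$

Thus $\varepsilon$ is the small parameter. Below, $C$ denotes constants independent of it.

In one dimension, a variation $\eta=(r,\vartheta,q)$ of $(\rho,\theta,w)$ changes $\Psi$ by $\xi=e^{i\theta}(q+i\vartheta w,\ r+i\vartheta\rho)$. We identify $\eta$ with $\xi$. With $\langle\xi,\tilde\xi\rangle=\mathrm{Re}\int\xi^*\cdot\tilde\xi$, one has

$$\langle E,\xi\rangle=\tfrac12\,\delta\!\int\!\big[\rho'^2+|w'|^2+n(\theta'^2+c\theta')+(2\theta'+c)\,\mathrm{Im}(w^*w')+Q\big]-\gamma\!\int\!\big[n\vartheta+\mathrm{Im}(w^*q)\big]. \tag{6}$$

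The coefficients of $r$, $q$, and $\vartheta$ give the steady-state equations

$$-\rho''+(\theta'^2+c\theta'+n-1+2w_1^2)\rho=0, \tag{7a}$$

$$\begin{aligned}&-w''-i(2\theta'+c)w'+(\theta'^2+c\theta'-i\theta''+n-1-i\gamma)w\\&\qquad+2(\rho^2-1)w_1+(g+2)(w_1-W_1)+ig(w_2-W_2)=0,\end{aligned} \tag{7b}$$

$$-j'+f(w_1\cos\theta-w_2\sin\theta)-\gamma n=0, \tag{7c}$$

where $j=n\theta'+\mathrm{Im}(w^*w')+c(n-1)/2$.

For uniform fields, the equations for $\rho$, $w/\varepsilon$, and $\theta$ become smooth in $\varepsilon^2$ when (7b) and (7c) are divided by $\varepsilon$ and $\varepsilon^2$. Their limit is $\rho=1$, $w=W(\theta)$, $\sin2\theta=\Gamma$. Let $\sin2\alpha=\Gamma$ with $0<\alpha<\pi/4$. The implicit function theorem gives an exact solution

$$\rho_\Omega=1+O(\varepsilon^2),\qquad\theta_\Omega=\alpha+O(\varepsilon^2),\qquad w_\Omega=W(\theta_\Omega)+O(\varepsilon^3).$$

This state and its image under $v\to-v$ are $\Omega_\pm$. The root $\theta=\pi/2-\alpha$ gives the unstable doublet called $\Xi_\pm$ in Ref. [3].

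Both results use the same test of stability. A perturbation of a steady wall $\Phi$ obeys $i\partial_t\xi=L\xi-i\gamma\xi$, where $L$ is real-linear and symmetric. Write $L(\xi,\tilde\xi)=\langle L\xi,\tilde\xi\rangle$ and $\omega(\xi,\tilde\xi)=\langle i\xi,\tilde\xi\rangle$. We complexify the real space of perturbations, extend both forms bilinearly, and denote the new conjugation by a bar. Translation invariance gives $L(\Phi',\cdot)=\gamma\,\omega(\Phi',\cdot)$. The wall is stable if

(i) $L$ is coercive in $H^1$ on a subspace of finite codimension, and

(ii) for $\mathrm{Re}\,\lambda>0$ and any $\nu$, every solution of

$$L(\xi,\cdot)=\lambda\,\omega(\xi,\cdot)+\nu\,\omega(\Phi',\cdot) \tag{8}$$

is a multiple of $\Phi'$.

Indeed, by (i), $L$ differs by a finite-rank operator from a coercive one, whose Hamiltonian flow conserves a norm equivalent to that of $H^1$. A compact perturbation of a generator does not change the essential growth bound, and any growth faster than this bound comes from isolated eigenvalues of finite multiplicity [12]. By (ii), the only eigenvalue of $-iL$ in the right half-plane is $\gamma$, and it is algebraically simple. The damped flow therefore decays as $e^{-\gamma't}$ on the spectral complement of $\Phi'$. This holds in $H^1$, in the domain of the generator, and by interpolation in $H^2$, where the nonlinearity is smooth. Write $\Psi=\Phi(\cdot+x_0(t))+\xi$ with $\xi$ in that complement. Both $\dot x_0$ and the source in the equation for $\xi$ are $O(|x_0|\|\xi\|+\|\xi\|^2)$, so Duhamel's formula and Gronwall's inequality give stability.

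To check (ii) we shall use the usual Krein identities

$$\omega(\Phi',\xi)=0,\qquad L(\xi,\bar\xi)=\omega(\xi,\bar\xi)=0. \tag{9}$$

Testing (8) with $\Phi'$ gives $(\lambda+\gamma)\,\omega(\Phi',\xi)=0$. Testing it with $\bar\xi$ then gives the other two, because $L(\xi,\bar\xi)$ is real and $\omega(\xi,\bar\xi)$ is imaginary.

We begin the proof of (A) with a single core. At $\varepsilon=0$, Eq. (3) has the gray soliton $u=0$,

$$v_0=\rho_0e^{i\theta_0}=\cos\varphi+i\sin\varphi\,\tanh\frac{x\sin\varphi}{\sqrt2},\qquad c=\sqrt2\cos\varphi, \tag{10}$$

with $0<\varphi<\pi/2$. It has $j=0$, its phase rises from $-\varphi$ to $\varphi$, and $\int(1-\rho_0^2)\theta_0'=p\equiv2\varphi-\sin2\varphi$. Perturbations of $v$ are described by the form

$$\mathcal C[r,\vartheta']=\int\big[r'^2+(\theta_0'^2+c\theta_0'+3\rho_0^2-1)r^2+2(2\theta_0'+c)\rho_0r\vartheta'+\rho_0^2\vartheta'^2\big] \tag{11}$$

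on $H^1\times L^2$. Completing the square in $\vartheta'$ leaves a Schrödinger operator for $r$, which is the linearization of (7a) at $j=0$. It annihilates $\rho_0'$, which has one node, and its continuum starts at $2-c^2>0$. Hence $\mathcal C$ has one negative direction, and its kernel is the translation mode.

Define $P(r,\vartheta')=\int[\rho_0\theta_0'r+\frac12(\rho_0^2-1)\vartheta']$ and $e_c=\partial_c(\rho_0,\theta_0')$. Differentiating the soliton equations in $c$ gives

$$\mathcal C(e_c,\cdot)=-P,\qquad P(e_c)=-\frac12\frac{dp}{dc}=\sqrt2\sin\varphi\equiv M>0. \tag{12}$$

So $e_c$ is a negative direction. On its $\mathcal C$-orthogonal complement $P=0$, the form is nonnegative and vanishes only on translations. This is the known momentum criterion for dark solitons [13].

Perturbations of $u$ are governed by $L_0+g$, where $L_0\xi=-\xi''-ic\xi'+(\rho_0^2-1)\xi+2v_0\,\mathrm{Re}(v_0^*\xi)$. The form of $L_0$ is (11), so it has only one negative eigenvalue. With $s=x\sin\varphi/\sqrt2$, it acts on the span of $\operatorname{sech}s$ and $i\operatorname{sech}s\tanh s$ by the matrix

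$$\begin{pmatrix}2\cos^2\varphi-\frac12\sin^2\varphi&\sin\varphi\cos\varphi\\3\sin\varphi\cos\varphi&\frac32\sin^2\varphi\end{pmatrix}.$$

At $\cos\varphi=\beta$, its negative eigenvalue is $-g_*$, as is known from the theory of the transverse instability [14]. Thus $L_0+g$ is coercive for all $\varphi$ that we shall need.

Next consider the field outside the cores. The argument of this paragraph only suggests a trial function, which is justified afterwards. Put $\theta=\Theta(X)$ with $X=\varepsilon x$. Equations (7) give $w\approx W$, $n-1\approx-c\varepsilon\Theta_X$, and $j\approx\sigma\varepsilon\Theta_X$, where $\sigma=1-c^2/2=\sin^2\varphi$. The phase therefore moves as a tilted pendulum,

$$2\sigma\Theta_{XX}=\sin2\Theta-\Gamma=\frac{dU}{d\Theta},\qquad U=\sin^2\Theta-\Gamma\Theta. \tag{13}$$

At a core, $\Theta$ jumps from $\Theta_k-\varphi$ to $\Theta_k+\varphi$, while continuity of $j$ keeps $\Theta_X$ continuous. The quantity $h=|\Psi'|^2-Q$ obeys $h'=-2\gamma\,\mathrm{Im}(\Psi^*\cdot\Psi')$, and $\int\mathrm{Im}(v_0^*v_0')=\sin2\varphi$. Comparing $h$ on the two sides of a core gives

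$$\sin2\Theta_k=\Gamma. \tag{14}$$

The first integral $I=\sigma\Theta_X^2-U(\Theta)+U(\alpha)$ then grows by $\Gamma p$ at each core. On a wall that runs from $\alpha$ to $\alpha+\pi$, it must grow by $\Gamma\pi$ in total. One core would need $p=\pi$ and would be at rest. Two cores need

$$2\varphi-\sin2\varphi=\frac\pi2,\qquad\text{that is,}\qquad\varphi=\frac\pi4+\frac d2. \tag{15}$$

Such a pendulum orbit exists when $\Gamma<\sin d$, that is, when $\delta=d/2-\alpha>0$. Place the cores at $X=0$ and $X=Z$, with $\Theta_1=\pi/2-\alpha$ and $\Theta_2=\pi+\alpha$. Then

$$\Theta(0^-)=\frac\pi4-\frac d2-\alpha,\quad\Theta(0^+)=\frac{3\pi}4+\delta,\quad\Theta(Z^-)=\frac{3\pi}4-\delta,\quad\Theta(Z^+)=\pi+\alpha+\varphi. \tag{16}$$

The left arc has $I=0$. It exists because $\Theta(0^-)$ lies in $(0,\pi/4)$, where $U$ is convex with its minimum at $\alpha$. It rises for $\Gamma<\beta$, is constant for $\Gamma=\beta$, and falls for $\Gamma>\beta$.

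The middle arc has $I=\Gamma\pi/2$. Here $\sigma\Theta_X^2$ is a decreasing function of $\Theta$ on $[3\pi/4-\delta,\pi+\alpha]$, nonnegative at $3\pi/4+\delta$ and negative at $\pi+\alpha$. For $\Gamma\le\beta$ the arc has a turning point $X_0\ge0$ and then falls. For $\Gamma>\beta$ it falls at once. Its arrival at $3\pi/4-\delta$ defines $Z>0$.

The right arc has $I=\Gamma\pi$ and falls to $\pi+\alpha$. It exists because $U$ has no interior minimum on $(\alpha,\alpha+\varphi)$ and

$$U(\alpha+\varphi)-U(\alpha)=\sin^2\varphi\cos2\alpha-\frac\pi4\sin2\alpha>0.$$

The inequality holds since $\sin^2\varphi>0.83>\pi/4$ and $2\alpha<d<\pi/4$. The three values of $I$ make $\Theta_X$ continuous.

The essential property of this orbit is that the operator $A=-\sigma\partial_X^2+\cos2\Theta$ is positive. Put $F=-\sigma\Theta_{XX}=(\Gamma-\sin2\Theta)/2$ and $b=\cos2\alpha\sin2\varphi>0$. The function $F$ jumps by $b$ at $0$ and by $-b$ at $Z$. Since $\sin2\Theta$ is symmetric about $3\pi/4$,

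$$A\Theta_X=b\,[\delta(X)-\delta(X-Z)],\qquad F(Z^-)=F(0^+),\qquad F(Z^+)=F(0^-). \tag{17}$$

For any bounded $J$ one has $\int[\sigma T_X^2+(J_X+J^2/\sigma)T^2]=\int\sigma(T_X-JT/\sigma)^2$. It thus suffices to find $J$ without upward jumps such that $J_X+J^2/\sigma\le\cos2\Theta$, with strict inequality on some interval. For a constant $F_0$,

$$J=\frac{F_0-F}{\Theta_X}\quad\text{gives}\quad J_X+\frac{J^2}\sigma=\cos2\Theta-\frac{F_0(F-F_0)}{\sigma\Theta_X^2}. \tag{18}$$

If $\Gamma>\beta$, then $\Theta_X<0$ everywhere and $F(0^-)>0$. Take $F_0=b$ on the middle arc and $F_0=0$ elsewhere. Then $J$ is continuous, and $F\ge F(0^+)>b$ on the middle arc.

If $\Gamma\le\beta$, take $J=0$ for $X<X_0$, where $\cos2\Theta>0$. On $(X_0,Z)$ take $F_0=F(X_0)>0$, which is the minimum of $F$ there. Then $J(X_0)=0$ and $J(Z^-)\ge0$. For $X>Z$ take $F_0=0$, which gives $J(Z^+)\le0$ because $F(Z^+)=F(0^-)\le0$.

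The continuum of $A$ starts at $\cos2\alpha>0$. Hence $A$ is coercive in both cases, and its Green function $G$ is positive.

Since $A$ is invertible, shooting from both ends continues the orbit smoothly to all nearby $(\varphi,Z)$ if (14) is dropped. The jumps remain $2\varphi$, the slope remains continuous, and the limits remain $\alpha$ and $\alpha+\pi$. A displacement of the second core acts on the linearized Eq. (13) as a source $b\,\delta(X-Z)$. Therefore

$$\partial\Theta_1/\partial Z=b\,G(0,Z)>0. \tag{19}$$

We now turn this orbit into an exact solution. All estimates are uniform for $(\varphi,Z)$ in a small closed disk around the values just found. Let $x_1=0$, $x_2=Z/\varepsilon$, $\rho_k=\rho_0(x-x_k)$, and $\theta_k=\theta_0(x-x_k)$. The trial function is

$$\begin{aligned}\rho^0&=\rho_\Omega+\sum_k(\rho_k-1)-\tfrac12c\varepsilon\Theta_X(\varepsilon x),\\ \theta^0&=\theta_\Omega-\alpha+\Theta(\varepsilon x)+\sum_k[\theta_k-\varphi\operatorname{sgn}(x-x_k)],\\ w^0&=W(\theta^0)+e^{i(\theta_\Omega-\theta^0)}[w_\Omega-W(\theta_\Omega)].\end{aligned} \tag{20}$$

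It tends to the two exact $\Omega$ states. Corrections are measured in the norm

$$\|\eta\|^2=\|r\|_{H^1}^2+\|q\|_{H^1}^2+\|\vartheta'\|_2^2+\varepsilon^2\|\vartheta\|_2^2,\qquad\text{so that}\quad|\vartheta|\le\varepsilon^{-1/2}\|\eta\|. \tag{21}$$

Three estimates are needed. First, the residual (6) of the trial function is at most $C\varepsilon\|\eta\|$. Indeed, consider the left sides of (7a) and (7b), and the deviation of $j-\sigma\varepsilon\Theta_X$ from its value at infinity. They consist of $O(\varepsilon)$ terms localized at the cores and $O(\varepsilon^2)$ terms that decay on the scale $1/\varepsilon$. The jumps of $\Theta_{XX}$ add only point sources of order $\varepsilon^2$. By (13), the rest of (7c) is smaller by one more factor $\varepsilon$.

Second, a correction with $\|\eta\|\le\varepsilon^{1/2}$ changes the linearization of (6) by at most $C\varepsilon^{-1/2}\|\eta\|$. Apart from the pump term $2f(w_1\sin\theta+w_2\cos\theta)$, the first integrand in (6) is a polynomial that does not contain $\theta$ itself and is at most quadratic in derivatives. Its third variation is therefore bounded. The pump contributes terms of the types $fq\vartheta^2$ and $fw\vartheta^3$, which are $O(\varepsilon^{-1/2})$ by (21). The variations of the $\gamma$ term are $O(\varepsilon)$.

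Third, put $\hat q=q-\vartheta\,\partial_\theta W(\theta^0)$, which gives an equivalent norm when used in place of $q$. The difference $q-\hat q$ is $O(\varepsilon^{1/2})\|\eta\|$ uniformly in $x$, and its derivative has the same bound in $L^2$. By (4) and $w^0=O(\varepsilon)$, the linearization at the trial function equals, up to $O(\varepsilon^{1/2})$, the symmetric form

$$\mathcal L[\eta]=\mathcal C_v[r,\vartheta']+\varepsilon^2\!\int\cos2\Theta(\varepsilon x)\,\vartheta^2+\mathcal C_u[\hat q]. \tag{22}$$

Here $\mathcal C_v$ is (11) with $\rho_0-1$ and $\theta_0'$ summed over the two cores. Likewise, $\mathcal C_u$ is the two-core version of the form of $L_0+g$, with the factor $e^{i\theta_0}$ removed. A partition of unity on the scale $1/\varepsilon$ shows that $\mathcal C_u$ is uniformly coercive.

The two length scales in (22) separate as $\varepsilon\to0$. Take a sequence $\eta$ bounded in the norm (21). Along a subsequence, $(r,\vartheta')(x_k+\cdot)$ has weak limits $\eta_k$ in $H^1\times L^2$. The slow profiles $\varepsilon^{-1/2}r(X/\varepsilon)$ and $\varepsilon^{1/2}\vartheta(X/\varepsilon)$ have weak limits $R\in L^2$ and $T\in H^1$. Then

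$$\liminf\mathcal L[\eta]\ge\mathcal C[\eta_1]+\mathcal C[\eta_2]+\mathcal A[R,T],\qquad\mathcal A=\int\Big[2\Big(R+\frac c2T_X\Big)^2+\sigma T_X^2+\cos2\Theta\,T^2\Big], \tag{23}$$

and

$$\mathcal L[\eta]\ge C^{-1}\|\eta\|^2-o(1)\quad\text{if all four limits vanish.} \tag{24}$$

To see this, single out the intervals $|x-x_k|\le x_*$. On them the density of $\mathcal C_v$ is positive definite in $(r',\vartheta')$, and $r$ converges uniformly. Outside them it differs from the positive definite density $r'^2+2r^2+2cr\vartheta'+\vartheta'^2$ by a relative amount exponentially small in $x_*$. On the $X$ scale the intervals shrink to points, $\cos2\Theta-\cos2\alpha$ decays at infinity, and the slow phase converges locally uniformly. Both claims follow by weak lower semicontinuity on letting $\varepsilon\to0$ and then $x_*\to\infty$. They also hold for the Hermitian extensions of the forms. Note that $\mathcal A$ is positive definite because $A$ is.

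We shall use two kinds of smooth, compactly supported test functions, both with $\hat q=0$. Core tests are fixed profiles centered at $x_k$. Slow tests have $r=\varepsilon^{1/2}\tilde R(\varepsilon x)$ and $\vartheta=\varepsilon^{-1/2}\tilde T(\varepsilon x)$. On them, $\mathcal L(\eta,\cdot)$ converges to $\mathcal C(\eta_k,\cdot)$ and $\mathcal A((R,T),\cdot)$, respectively. Each kind is dense in the corresponding limit space.

Let $\mathcal X$ be the subspace where $\int\rho_k'r=0$ for $k=1,2$. The form $\mathcal L$ is uniformly invertible on $\mathcal X$. Otherwise there would be a sequence with $\|\eta\|=1$ and $\mathcal L(\eta,\cdot)\to0$ on $\mathcal X$. Core tests then place $\eta_k$ in the kernel of $\mathcal C$, since this kernel is transverse to the constraint, and the constraint gives $\eta_k=0$. Slow tests, which need only an $O(\varepsilon^{1/2})$ correction to lie in $\mathcal X$, give $R=T=0$. This contradicts (24).

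The contraction principle and the three estimates now give a correction $\eta\in\mathcal X$ with $\|\eta\|\le C\varepsilon$, continuous in $(\varphi,Z)$. The corrected field obeys $\langle E(\Psi),\tilde\xi\rangle=\sum_ks_k\int\rho_k'\tilde r$ for all $\tilde\xi$, with two real multipliers $s_k$. It remains to make them vanish.

Let $\chi$ be a fixed smooth function of $X$ that falls from 1 to 0 strictly between the cores. Equation (3) implies the identity

$$2\langle E(\Psi),\chi\Psi'\rangle=\int\chi'\,(h-h_\Omega)-2\gamma\int\chi\,\mathrm{Im}(\Psi^*\cdot\Psi'), \tag{25}$$

which also holds with $\chi\equiv1$. On the support of $\chi'$, Eq. (4) and $\|\eta\|\le C\varepsilon$ give

$$h-h_\Omega=\varepsilon^2(\sigma\Theta_X^2-\sin^2\Theta+\sin^2\alpha),$$

with an error $O(\varepsilon^{3/2})$ in $L^1$. In the last integral write $\mathrm{Im}(\Psi^*\cdot\Psi')=n_\Omega\theta'+(n-n_\Omega)\theta'+\mathrm{Im}(w^*w')$. The three terms contribute $-\int\chi_X(\Theta-\alpha)\,dX$, $-p$, and $0$ in the limit. On the middle arc, $I=2\Gamma\varphi-\sin2\varphi\sin2\Theta_1$. Hence, uniformly in $(\varphi,Z)$,

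$$2\varepsilon^{-2}\langle E,\chi\Psi'\rangle\to\Gamma p-I=\sin2\varphi\,(\sin2\Theta_1-\Gamma),\qquad2\varepsilon^{-2}\langle E,\Psi'\rangle\to\Gamma(2p-\pi). \tag{26}$$

Both limits vanish on our orbit. Their Jacobian with respect to $(Z,\varphi)$ is triangular, and it is nonzero by (19) and $dp/d\varphi>0$. By the invariance of the Brouwer degree, the left sides have a common zero for every small $\varepsilon$, and this zero can be chosen to converge to that of the limits. On the other hand,

$$\langle E,\chi\Psi'\rangle=\|\rho_0'\|_2^2\,s_1,\qquad\langle E,\Psi'\rangle=\|\rho_0'\|_2^2\,(s_1+s_2),$$

up to $o(|s_1|+|s_2|)$. So $s_1=s_2=0$ at that zero. We have obtained an exact running wall $\Phi$ with $c\to\sqrt2\beta$.

The stability of $\Phi$ is decided by the relative motion of its cores, which is described by $\tau=\chi\Phi'$. We have $L=\mathcal L+O(\varepsilon^{1/2})$ and

$$\omega(\eta,\tilde\eta)=\int\Big[\tfrac12(\delta n\,\tilde\vartheta-\vartheta\,\delta\tilde n)+\mathrm{Im}(q^*\tilde q)\Big],\qquad|\omega(\eta,\tilde\eta)|\le C\varepsilon^{-1}\|\eta\|\|\tilde\eta\|,$$

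where $\delta n=2\rho r+2\,\mathrm{Re}(w^*q)$. Clearly $\omega(\Phi',\tau)=0$. Integration by parts gives, for bounded sequences,

$$\omega(\tau,\eta)\to-P(\eta_1),\qquad\omega(\Phi',\eta)\to-P(\eta_1)-P(\eta_2). \tag{27}$$

By (12), (23), and (24), a sequence in $\mathcal X$ with $P(\eta_1)=P(\eta_2)=0$ and $\limsup L(\eta,\bar\eta)\le0$ must have $\|\eta\|\to0$. In particular, $L$ is coercive on the part of $\mathcal X$ where both functionals in (27) vanish. This proves (i).

Varying (25) at $\Phi$ gives

$$L(\tau,\xi)=\tfrac12\int\chi'\big[\delta h+2\gamma\,\mathrm{Im}(\Phi^*\cdot\xi)\big]+\gamma\,\omega(\tau,\xi),$$

and in particular $L(\tau,\tau)=\int\chi'^2|\Phi'|^2$. On the support of $\chi'$, the bracket equals $2\varepsilon\Theta_X(\vartheta'+cr)-2\sigma\varepsilon^2\Theta_{XX}\vartheta$, with an error $O(\varepsilon)\|\eta\|$ in $L^1$. Therefore

$$\begin{aligned}\varepsilon^{-3/2}L(\tau,\eta)&\to N(R,T)=\int\chi_X\big[\Theta_X(T_X+cR)-\sigma\Theta_{XX}T\big]\,dX,\\ \varepsilon^{-3}L(\tau,\tau)&\to N_0=\int\chi_X^2\Theta_X^2\,dX.\end{aligned} \tag{28}$$

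Suppose that (ii) fails along a sequence $\varepsilon\to0$. After subtracting a multiple of $\Phi'$, which only changes $\nu$, we may write

$$\xi=a\,\varepsilon^{-3/2}\tau+\eta,\qquad\eta\in\mathcal X,\qquad|a|^2+\|\eta\|^2=1.$$

Put $\Lambda=\varepsilon^{-3/2}\lambda$. By (9) and (27), $P(\eta_1)+P(\eta_2)=0$. Testing (8) with $\varepsilon^{-3/2}\tau$ gives

$$aN_0+N(R,T)=\lim\Lambda\,\omega(\eta,\tau). \tag{29}$$

It suffices to show that $a\to0$ and $P(\eta_1)=0$. Then (9) and (28) give $L(\eta,\bar\eta)\to0$, hence $\|\eta\|\to0$, contrary to the normalization.

Suppose first that $|\Lambda|\to\infty$. Then (29) gives $P(\eta_1)=0$. Test (8) with a pure phase perturbation $\tilde\eta$ made of two fixed bumps, one at each core and each with $P\ne0$. Choose their relative weight so that $\omega(\Phi',\tilde\eta)=0$. Both $L(\xi,\tilde\eta)$ and $\omega(\eta,\tilde\eta)$ are bounded, while $\omega(\tau,\tilde\eta)$ stays away from zero. So $|a|\le C(|\Lambda|^{-1}+\varepsilon^{3/2})\to0$.

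Otherwise we may assume that $\Lambda$ converges. A test at the second core shows that $\nu$ is bounded, and we keep the names $a$, $\Lambda$, and $\nu$ for the limits. Core tests give $\mathcal C(\eta_1,\cdot)=-(\Lambda a+\nu)P$ and $\mathcal C(\eta_2,\cdot)=-\nu P$. Evaluating these on $e_c$ and using $P(\eta_1)+P(\eta_2)=0$, we find

$$P(\eta_1)=\tfrac12M\Lambda a. \tag{30}$$

Slow tests give $\mathcal A((R,T),\cdot)=-aN$. By (17), the unique solution is

$$T=a\,[\,bG(X,0)-\chi\Theta_X\,],\qquad R=-\tfrac12c\,(T_X+a\chi_X\Theta_X).$$

The left side of (29) thus becomes $ab\int\chi_X\,\sigma(\Theta_XG_X-\Theta_{XX}G)\,dX$. The Wronskian $\sigma(\Theta_XG_X-\Theta_{XX}G)$ vanishes for $X>Z$. By (17) it therefore equals $bG(Z,0)$ between the cores. Since $\int\chi_X\,dX=-1$, Eqs. (29) and (30) reduce to

$$\big[\tfrac12M\Lambda^2+b^2G(Z,0)\big]\,a=0. \tag{31}$$

Finally, (9) gives

$$0=\lim\varepsilon^{3/2}\omega(\xi,\bar\xi)=\bar aP(\eta_1)-a\overline{P(\eta_1)}=\tfrac12M|a|^2(\Lambda-\bar\Lambda).$$

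If $a\ne0$, then $\Lambda$ is real, which (31) forbids because $M$ and $G$ are positive. Hence $a=0$, and $P(\eta_1)=0$ by (30). This proves (ii) and completes the proof of (A). In physical terms, the two cores have negative mass and sit at a maximum of their interaction energy, so that they oscillate about it.

The vortex in (B) is simpler, since it has one core and is at rest. Let $c=0$ and $0<y<\pi/k$, and put $z_0=\tanh(x/\sqrt2)$ and $S=\operatorname{sech}(x/\sqrt2)$. The operator $L_-=-\partial_x^2-S^2$ has the single eigenvalue $-1/2$, with eigenfunction $S$, and the continuum $[0,\infty)$. The operator $L_+=L_-+2z_0^2$ annihilates $S^2$, and the rest of its spectrum lies in $[3/2,\infty)$.

We first recall the solitonic vortex at $\varepsilon=0$ [10,11], in order to check that it is nondegenerate. The energy of $v=z_0+\zeta_1+i\zeta_2$ exceeds that of $z_0$ by

$$\int\Big[\zeta_1L_-\zeta_1+\zeta_2L_-\zeta_2+|\partial_y\zeta|^2+\tfrac12\big(2z_0\zeta_1+|\zeta|^2\big)^2\Big]. \tag{32}$$

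Impose the reflection symmetries $v(-x,y)=-v^*(x,y)$ and $v(x,\pi/k-y)=v^*(x,y)$. At $k^2=1/2$, the quadratic part of (32) is coercive in this class apart from one zero mode, $\zeta=i\kappa S\cos ky$. Eliminating the other modes leaves an even function $C_2(k^2-\frac12)\kappa^2+C_4\kappa^4+\dots$ with $C_2>0$. The coefficient $C_4$ is the minimum of

$$\int\Big[\zeta_1L_-\zeta_1+(\partial_y\zeta_1)^2+\tfrac12\big(2z_0\zeta_1+S^2\cos^2ky\big)^2\Big]$$

over $\zeta_1$ odd in $x$. It is attained and positive, because the first term is positive unless $\zeta_1=0$, and then the last one is. So for $k^2$ slightly below $1/2$ there is a solution

$$z_\kappa=z_0+i\kappa S\cos ky+O(\kappa^2),\qquad\kappa\ne0,$$

which is a nondegenerate minimum in its class. By symmetry and elliptic regularity, it has a single zero, which is simple and lies at the center of the channel.

Polar variables fail at this zero. We write instead $\Psi=e^{i\theta}(w,z)$ with

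$$\theta=\theta_\Omega+\vartheta(x),\qquad w=w_\Omega+q,\qquad z=\rho_\Omega z_\kappa+\zeta.$$

To make the splitting unique, we require $\vartheta$ to be linear on $|x|\le1$ and $\mathrm{Im}\,\zeta$ to have zero mean over $y$ for $|x|\ge1$. The norm is (21) with $\zeta$ in place of $r$.

The three estimates hold again. At $\eta=0$, the $u$ and $v$ components of $E$ are bounded by $|z_\kappa-\operatorname{sgn}x|\in L^2$ times $C\varepsilon$ and $C\varepsilon^2$, respectively. So the residual is $O(\varepsilon)$. The first integrand in (6) becomes

$$|\nabla z|^2+|\nabla w|^2+n\theta'^2+2\theta'\,\mathrm{Im}(z^*z'+w^*w')+Q,$$

which is a polynomial plus the same pump term. The bound on its third variation follows from the embeddings of $H^1$ into $L^4$ and $L^\infty_xL^2_y$. Finally, the linearization equals, up to $O(\varepsilon^{1/2})$,

$$\mathcal C_\kappa[\zeta,\vartheta']+\varepsilon^2\cos2\alpha\int\vartheta^2+\mathcal C_u[\hat q]. \tag{33}$$

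Here $\mathcal C_\kappa$ is the quadratic part of the lossless energy at $z_\kappa$, evaluated on $\zeta+i\vartheta z_\kappa$. The form $\mathcal C_u$ is the same expression evaluated on $\hat q$, plus $g\int|\hat q|^2$. It is coercive for $g>1/2$ and small $\kappa$.

At $\kappa=0$, with $B=\zeta_2+\vartheta z_0$,

$$\mathcal C_0=\int\big[\zeta_1L_+\zeta_1+(\partial_y\zeta_1)^2+|\nabla B|^2-S^2B^2\big].$$

The $y$-independent part of $B$ expands in Legendre polynomials $P_j(z_0)$, which obey $-\partial_x^2P_j=\frac12j(j+1)S^2P_j$. The term $j=0$ is negative. The term $j=1$ is a constant in $\vartheta$ and does not enter $(\zeta,\vartheta')$. The terms $j\ge2$ are coercive. Thus $\mathcal C_0$ is coercive in $(\zeta,\vartheta')\in H^1\times L^2$ under three conditions,

$$\int BS\cos ky=0,\qquad\int S^2\zeta_1=0,\qquad\int S^2B\propto\omega(z_0',\cdot)=0.$$

The two reflections split the perturbations into four classes that are orthogonal for $\mathcal C_\kappa$. The first condition concerns only the fully symmetric class, where $\mathcal C_\kappa$ is already known to be coercive for small $\kappa\ne0$. The other two hold automatically for perturbations that respect the product of the reflections. This product is a symmetry of the driven equation as well,

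$$(u,v)(x,y)\to(u,-v)(-x,\pi/k-y). \tag{34}$$

Fix a small $\kappa\ne0$. By continuity in $\kappa$, the form (33) is coercive on all perturbations that respect (34), uniformly in $\varepsilon$. The contraction principle gives an exact stationary solution $\Phi$ with $\|\eta\|\le C\varepsilon$.

In the same way, $L$ is coercive on all perturbations, symmetric or not, that satisfy $\int S^2\zeta_1=0$ and $\omega(\Phi',\xi)=0$. This gives (i). A solution of (8) satisfies the second condition by (9), and the first after a multiple of $\Phi'$ is subtracted. It then vanishes because $L(\xi,\bar\xi)=0$, which gives (ii). Omitting $y$ and taking $\kappa=0$ yields the stable wall at rest in a wire.

It remains to locate the zeros. By elliptic regularity, $\Phi\to e^{i\alpha}(0,z_\kappa)$ uniformly with its first derivatives. So each of $v$ and $u\pm v$ has exactly one zero, which is simple, and by (34) that of $v$ is at the center. The ratio $q/f$ is bounded in $H^1$, so $w/f$ converges locally uniformly to the unique solution of the limiting linear equation for $u$ with the same values at infinity. At $\kappa=0$ its imaginary part is $-(L_-+g)^{-1}\cos\alpha$. This is negative everywhere, because $L_-+g$ has a positive Green function. By continuity, $u\ne0$ at the center for small $\kappa$. Therefore $\arg(u^*v)$ makes one turn around the center, and the zeros of $\psi_\pm$ are displaced from it in opposite directions by distances of order $\varepsilon$. This completes the proof of (B).

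In summary, a polariton gas driven by a plane wave has exact and stable running walls and vortices at a nonzero decay rate. The running wall exists for $-g/2<D<2.37g$ and $f^2>1.49f_1^2$. Its limiting speed is fixed by Eq. (15) alone and equals $0.404\,c_s$. For $D<1.5g$ it coexists with a stable wall at rest, and a channel of suitable width holds a stable vortex. Reflecting the channel in its sides gives an exact planar wall with a chain of alternating vortices. The ratio $D=g$ used in Refs. [3,5] lies inside both ranges.

The proofs do not say how small $\gamma$ must be, and they do not identify the oscillating walls of the simulations with the solution found here. Stability is established for wires and channels only. Spontaneous formation from noise and stability in an unbounded plane remain open.

---

[1] I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).

[2] I. V. Barashenkov, S. R. Woodford, and E. V. Zemlyanaya, Phys. Rev. Lett. **90**, 054103 (2003); arXiv:nlin/0212052.

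[3] S. S. Gavrilov, *Parity breakdown, vortices, and dark soliton states in a Bose gas of resonantly excited polaritons*, arXiv:1909.10050; see also Phys. Rev. B **102**, 104307 (2020).

[4] S. S. Gavrilov, *Spin oscillations of a single-mode polariton system driven by a plane wave*, arXiv:2109.13775.

[5] S. S. Gavrilov, *Phase domain walls in coherently driven Bose-Einstein condensates*, arXiv:2505.09553.

[6] E. V. Zemlyanaya and I. V. Barashenkov, SIAM J. Appl. Math. **64**, 800 (2004); arXiv:nlin/0309031.

[7] T. J. Kaper and G. Kovačič, Trans. Amer. Math. Soc. **348**, 3835 (1996).

[8] P. Coullet, J. Lega, B. Houchmanzadeh, and J. Lajzerowicz, Phys. Rev. Lett. **65**, 1352 (1990).

[9] J. D. Mazo-Vásquez, L. Hill, F. K. Kunst, and G.-L. Oppo, *Non-equilibrium Ising-Bloch transition in polarization cavity solitons*, arXiv:2611.12626.

[10] J. Brand and W. P. Reinhardt, Phys. Rev. A **65**, 043612 (2002).

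[11] A. Aftalion, P. Gravejat, and E. Sandier, *Bifurcating solitonic vortices in a strip*, arXiv:2411.16482.

[12] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, New York, 2000), Secs. IV.2 and V.3.

[13] I. V. Barashenkov, Phys. Rev. Lett. **77**, 1193 (1996); Z. Lin, Adv. Differential Equations **7**, 897 (2002).

[14] E. A. Kuznetsov and S. K. Turitsyn, Sov. Phys. JETP **67**, 1583 (1988).
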